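\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Large values of the M\"obius sum at a fixed frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a real number $\alpha$ for which
$\sum_{n\le x}\mu(n)e(n\alpha)$ is
$\Omega(\sqrt x\exp(c\log_3x/\log_4x))$ for every $c<\log 2$. Thus an additive twist of the Mertens function is not $O(\sqrt x)$. When $\alpha$ may vary with $x$ we obtain every $c<\log4$, for both the M\"obius and the Liouville function. The results are unconditional. The proofs use large Kloosterman sums, almost periodicity and the resonance method.
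\end{abstract}
\maketitle

\section{Introduction}
In \cite{OtR} Odlyzko and te Riele disproved the Mertens conjecture, and expressed the belief that $x^{-1/2}\sum_{n\le x}\mu(n)$ is unbounded. This remains open. We study the same question for the twisted sums\footnote{We write $e(x)=e^{2\pi ix}$, and $\log_k$ for the $k$-fold iterated logarithm. GRH is the Riemann Hypothesis for all Dirichlet $L$-functions.}
\[
S_f(x,\alpha)=\sum_{n\le x}f(n)e(n\alpha),\qquad
\Delta_f(x)=\max_{\alpha\in\mathbb R}|S_f(x,\alpha)|,
\]
where $f$ is the M\"obius function $\mu$ or the Liouville function $\lambda$.

Davenport \cite{Dav} proved that $\Delta_\mu(x)\ll_Ax(\log x)^{-A}$. On GRH, Hajela and Smith \cite{HS} obtained $x^{5/6+\epsilon}$, and Baker and Harman \cite{BH} obtained $x^{3/4+\epsilon}$. In the other direction Parseval's identity gives $\Delta_f(x)\gg\sqrt x$. Random models suggest that the true order is $\sqrt{x\log x}$. For a random multiplicative function, Benatar, Nishry and Rodgers \cite{BNR} improved on Parseval's bound by a power of $\log x$, and Hardy \cite{Har} reached $\sqrt{x\log x}$. Multiplicativity alone does not force any improvement, since by Jutila's theorem \cite{Jut} the corresponding sums for the normalized Ramanujan function are $O(\sqrt x)$ uniformly in $\alpha$.

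We show that for $\mu$ the order $\sqrt x$ is exceeded by an explicit unbounded factor, even with $\alpha$ held fixed.

\subsection{Discussion of previous work}
At $\alpha=0$, Ingham \cite{Ing} proved unboundedness on the assumption that the positive ordinates of the zeros of $\zeta(s)$ are linearly independent. Unconditionally only constant lower bounds are known, such as Hurst's $1.8$ in \cite{Hur}. Petrushov \cite{Pet} gave omega estimates at other rational $\alpha$, with exponents at most $\frac12$. Zeros of Dirichlet $L$-functions were also used by Pandey and Radziwi\l\l{} \cite{PR} to bound the $L^1$ norm of $S_f(x,\cdot)$ from below. None of these unconditional results passes the order $\sqrt x$.

We begin from a principle used by Littlewood for primes and by Jurkat \cite{Jur} for the Mertens function. The sum over zeros in an explicit formula is almost periodic in $\log x$, so a value that it takes at some $x<1$ is nearly repeated at large $x$. At frequency $a/q$ and $x\asymp1/q$ the functional equation evaluates this sum as a normalized Kloosterman sum, which may be almost as large as $2^{\omega}$ if $q$ has $\omega$ prime factors.

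The quality of the result depends on how soon this value is repeated. About $q$ zeros take part, and Dirichlet's theorem gives an almost period of size $\exp(q^{1+o(1)})$. For $\Delta_f$ we reduce this to $\exp(q^{1/2+o(1)})$ by Soundararajan's resonance method \cite{Sou}. If many more than $\sqrt q$ of the ordinates are independent, then a resonator built from them already detects a large value. Otherwise about $\sqrt q$ ordinates control all the rest. The resonator is a long product, as in Aistleitner's work \cite{Ais}. Isolating its linear term by varying a parameter is a device of Drury \cite{Dru} and M\'ela \cite{Mel}, and the use of a maximal independent set is familiar from Chang's work \cite{Cha}.

\subsection{Precise statement of results}
Our first theorem concerns a fixed frequency.

\begin{theorem}\label{fixed}
There is a real number $\alpha$ such that, for every $c<\log2$,
\[
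\limsup_{x\to\infty}\frac{|S_\mu(x,\alpha)|}{\sqrt x\,\exp(c\log_3x/\log_4x)}=\infty .
\]
If GRH is false then $\alpha$ may be taken to be rational. If GRH is true then such $\alpha$ form a residual subset of $\mathbb R$.
\end{theorem}

\noindent The proof does not name a particular $\alpha$, and it says nothing about $\alpha=0$. For the maximum over $\alpha$ we double the constant and also treat the Liouville function.

\begin{theorem}\label{maximum}
Let $f=\mu$ or $f=\lambda$. For every $c<\log4$,
\[
\limsup_{x\to\infty}\frac{\Delta_f(x)}{\sqrt x\,\exp(c\log_3x/\log_4x)}=\infty .
\]
\end{theorem}

\noindent The factor gained in either theorem exceeds every power of $\log_3x$. It is still much smaller than the factor $\sqrt{\log x}$ that is expected for $\Delta_f$.

\section{The basic proposition and outline of proofs}
Given $c>0$, put $\Psi(t)=\exp(c\log_2t/\log_3t)$ for $t\ge \exp(e^e)$, and extend $\Psi$ continuously to smaller real $t$ as a constant. Then $\Psi$ is non-decreasing, and
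\[
\Psi(t)\ll\log(2+|t|),\qquad \Psi(v)\ll\Psi(t)(1+|v-t|).
\]
Fix an integer $m\ge1$ and define
\[
w(z)=\exp(-z^{4m}),\qquad g(t)=\frac1{2\pi i}\int_{(0)}w(z)e^{zt}\,dz .
\]
By shifting the contour, $g(t),g'(t)\ll_Ae^{-A|t|}$ for every $A$. Implied constants may depend on $c$, $m$, $\epsilon$ and the interval $I$ below, but not on the modulus.

We use the following moduli. Let $y$ be large and let $\omega$ be the number of primes in $(y,2y]$. Put
\[
q=\ell\prod_{y<p\le2y}p,
\]
where $\ell\in(8^\omega,2\cdot8^\omega]$ is a prime chosen so that $q\equiv1\bmod4$. Asymptotic notation refers to $y\to\infty$. The Prime Number Theorem gives $\omega\sim\log q/\log_2q$, so that for fixed $\theta>0$
\begin{equation}\label{Psi}
\Psi(\exp(q^\theta))=e^{(c\theta+o(1))\omega}=q^{o(1)} .
\end{equation}

Let $\cX$ be the set of odd primitive characters modulo $q$. It is closed under conjugation. It contains no real character, because the Jacobi symbol modulo $q$ is even. For $\chi\in\cX$ put $\varepsilon_\chi=\tau(\chi)/(i\sqrt q)$, so that $\varepsilon_{\bar\chi}=\overline{\varepsilon_\chi}=\varepsilon_\chi^{-1}$. The functional equation reads
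\begin{equation}\label{FE}
\frac1{L(\frac12+z,\chi)}=\varepsilon_{\bar\chi}\Big(\frac q\pi\Big)^z
\frac{\Gamma(\frac34+\frac z2)}{\Gamma(\frac34-\frac z2)}\,
\frac1{L(\frac12-z,\bar\chi)} .
\end{equation}

For a real function $\nu$ on $(\mathbb Z/q\mathbb Z)^\times$ write $\|\nu\|=\sum_a|\nu(a)|$ and $\hat\nu(\chi)=\sum_a\nu(a)\chi(a)$. Call $\nu$ \emph{primitive} if $\hat\nu(\chi)=0$ for all imprimitive $\chi$. Expanding a primitive $\nu$ in characters gives, for every integer $n$,
\begin{equation}\label{E}
E_\nu(n):=\sum_a\nu(a)\sin\frac{2\pi an}q
=\frac{\sqrt q}{\phi(q)}\sum_{\chi\in\cX}\hat\nu(\chi)\varepsilon_{\bar\chi}\chi(n).
\end{equation}
Hence $D_f(s,\nu)=\sum_nf(n)E_\nu(n)n^{-s}$ continues meromorphically to the plane. For $H\ge1$ define
\begin{align*}
F_{f,H}(t,\nu)&=\sum_n\frac{f(n)E_\nu(n)}{\sqrt n}\,Hg\big(H(t-\log n)\big)\\
&=\frac1{2\pi i}\int_{(1)}D_f(\tfrac12+z,\nu)\,w(z/H)e^{zt}\,dz .
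\end{align*}
We omit $H$ when it equals $1$. The corresponding integral to the left of the critical strip is
\[
V(t,\nu)=\frac1{2\pi i}\int_{(-1)}D_\mu(\tfrac12+z,\nu)\,w(z)e^{zt}\,dz .
\]
Both theorems rest on the fact that this integral can be large.

\begin{prp}[Basic Proposition]\label{basic}
Let $I$ be a fixed interval of positive length. For large $y$ there are a primitive $\nu$ and a number $t_0=-\log q+O(1)$ with the following properties. We have $\|\nu\|\le3$, the function $\nu$ is supported on $a$ with $a/q\in I\bmod1$, and
\[
F_\mu(t_0,\nu)\ll1,\qquad |V(t_0,\nu)|=(2+o(1))^\omega,\qquad
V(t,\nu)\ll2^\omega e^{t_0-t}\quad(t\in\mathbb R).
\]
\end{prp}

For $(b,k)=1$ let $\Kl(b;k)=k^{-1/2}\sum_{uv\equiv b\,(k)}e((u+v)/k)$. These sums are real, and $|\Kl(b;p)|\le2$ by Weil's bound. We quote the following estimate.

\begin{lemma}\label{FKM}
Let $\sigma_1,\sigma_2$ be distinct affine bijections of $\mathbb F_p$, let $j,k\ge0$ be integers, and let $h\in\mathbb F_p$. Then
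\[
\sum_{\substack{b\bmod p\\ \sigma_1(b)\sigma_2(b)\ne0}}
\Kl(\sigma_1(b);p)^j\Kl(\sigma_2(b);p)^k\,e\Big(\frac{hb}p\Big)
=1_{h=0}\,A_jA_k\,p+O_{j,k}(\sqrt p),
\]
where $A_j=\frac1{2\pi}\int_{-2}^2u^j\sqrt{4-u^2}\,du$.
\end{lemma}
\begin{proof}
Apply \cite{FKM}, Corollaries 1.6 and 1.7, to the Kloosterman sheaf of rank two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basic}]
Write $a/q\equiv\sum_{p\mid q}a_p/p\bmod1$, and let $u_p$ be the inverse of $q/p$ modulo $p$. For $(n,q)=1$, twisted multiplicativity gives
\begin{equation}\label{twist}
\Kl(a\bar n;q)=\prod_{p\mid q}\Kl(u_pa_p\bar n;p).
\end{equation}
We take $\nu(a)=\prod_{p\mid q}\nu_p(a_p)$, where each $\nu_p$ has sum zero over $\mathbb F_p^\times$. Such a $\nu$ is primitive.

Let $y<p\le2y$. By Lemma \ref{FKM} and the method of moments, the pairs $(\Kl(u_pb;p),\Kl(u_p(b+1);p))$ equidistribute in $[-2,2]^2$ for the product of two semicircle laws, uniformly in $u_p$. So there is $b_p\in[1,p-2]$ for which this pair is $(2,-2)+o(1)$. Let $\nu_p$ equal $\frac12$ at $b_p$, equal $-\frac12$ at $b_p+1$, and vanish elsewhere.

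Next choose an interval $\mathcal J\subset[1,\ell-1]$ of $\gg\ell$ integers such that, for $b\in\mathcal J$, the number $b/\ell+\sum_{y<p\le2y}b_p/p$ lies in the middle third of $I$ modulo $1$. Put
\[
\nu_\ell(b)=|\mathcal J|^{-1}\big(\Kl(u_\ell b;\ell)-\kappa\big)1_{b\in\mathcal J},
\]
with $\kappa$ chosen to make the sum zero. Completing sums and applying Lemma \ref{FKM}, we find $\kappa\ll\ell^{-1/2}\log\ell$ and, for $\ell\nmid n$,
\[
\sum_b\nu_\ell(b)\Kl(u_\ell b\bar n;\ell)=1_{n\equiv1\,(\ell)}+O(\ell^{-1/2}\log\ell).
\]
Thus $\|\nu\|\le3$. The support condition holds because $\sum_{y<p\le2y}1/p=o(1)$.

Let $\Pi(n)=\sum_a\nu(a)\Kl(a\bar n;q)$ for $(n,q)=1$, and let $\Pi(n)=0$ otherwise. By \eqref{twist}, and since $\ell>8^\omega$,
\begin{equation}\label{Pi}
\Pi(1)=(2+o(1))^\omega,\qquad \Pi(n)\ll1+2^\omega1_{n\equiv1\,(\ell)} .
\end{equation}
Orthogonality gives $\Kl(b;q)=q^{-1/2}\phi(q)^{-1}\sum_{\chi\bmod q}\tau(\bar\chi)^2\chi(b)$. Since $\nu$ is primitive, it follows that
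\[
\frac{\sqrt q}{\phi(q)}\sum_{\chi\in\cX}\hat\nu(\chi)\varepsilon_{\bar\chi}^2\,\bar\chi(n)=\frac{\Pi(-n)-\Pi(n)}2 .
\]
Insert \eqref{E} and \eqref{FE} in the definition of $V$, and expand $1/L(\frac12-z,\bar\chi)$ in its absolutely convergent series. We obtain
\[
V(t,\nu)=\sum_{n\ge1}\frac{\mu(n)}{\sqrt n}\,\frac{\Pi(-n)-\Pi(n)}2\,h\Big(t+\log\frac{qn}\pi\Big),
\]
where
\[
h(u)=\frac1{2\pi i}\int_{(-1)}\frac{\Gamma(\frac34+\frac z2)}{\Gamma(\frac34-\frac z2)}\,w(z)e^{zu}\,dz\ll e^{-u}.
\]
The function $h$ depends only on $m$, and by Fourier inversion it is not identically zero. Fix $u_0$ with $h(u_0)\ne0$ and set $t_0=u_0-\log(q/\pi)$.

The upper bound for $V(t,\nu)$ now follows from \eqref{Pi}. At $t=t_0$ the term $n=1$ has modulus $(2+o(1))^\omega$, while the other terms total $O(1+2^\omega\ell^{-3/2})=O(1)$. Finally $F_\mu(t_0,\nu)\ll\sum_n(qn)^{-2}$ by the decay of $g$.
\end{proof}

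\subsection{Outline of proofs, and lemmas}
Each theorem is proved by assuming a bound $O(\sqrt x\,\Psi(\log x))$ and reaching a contradiction in three steps.
\begin{enumerate}
\item[A.] We express the smoothed sum $F$ through a sum $Z$ over zeros, so that the assumed bound controls $Z$ for large $t$.
\item[B.] We find an almost period $\tau$ of $Z$ that is not too large.
\item[C.] We compare $Z(t_0+\tau)$ with $Z(t_0)$, which is large by the Basic Proposition.
\end{enumerate}

Step A uses two routine lemmas.

\begin{lemma}\label{smooth}
Suppose that $|\sum_{n\le x}a_n|\le B\sqrt x\,\Psi(\log x)$ for $x\ge1$. Then for real $t$ and $H\ge1$,
\[
\sum_n\frac{a_n}{\sqrt n}Hg\big(H(t-\log n)\big)\ll BH\Psi(t).
\]
Also $\sum a_nn^{-s}$ is holomorphic for $\Re s>\frac12$, and is $O(B|s|\eta^{-3/2})$ when $\Re s=\frac12+\eta$ with $0<\eta\le1$.
\end{lemma}
\begin{proof}
By partial summation the first sum is
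\[
\ll B\int\Psi(v)\big(H|g|+H^2|g'|\big)\big(H(t-v)\big)\,dv,
\]
and the Dirichlet series is $\ll B|s|\int_0^\infty\Psi(v)e^{-\eta v}\,dv$. Now use the properties of $\Psi$.
\end{proof}

\begin{lemma}\label{height}
Every interval of length one in $[2,\infty)$ contains a number $U$ such that
\[
|L(\sigma\pm iU,\chi)|^{-1}\le\exp\big(O(\log^2(qU))\big)
\qquad(-1\le\sigma\le2,\ \chi\in\cX).
\]
\end{lemma}
\begin{proof}
In total $O(q\log(qU))$ ordinates lie within distance one of the interval. So we may choose $U$ such that $\pm U$ are at distance $\gg(qU)^{-2}$ from every ordinate. Then integrate the standard formula
\[
\frac{L'}L(s,\chi)=\sum_{|\Im(s-\rho)|\le1}\frac1{s-\rho}+O(\log(qU))
\]
(\cite{MV}, Chapter 12) horizontally from $2\pm iU$. The sum has $O(\log(qU))$ terms.
\end{proof}

In Theorem \ref{fixed} we have no control of individual residues. Step C then needs a form of almost periodicity that is independent of the coefficients. The next lemma is a discrete relative of the $L^2$ Markov inequalities in \cite{BEZ}.

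\begin{lemma}\label{markov}
Let $0<\delta<1$ and $r=1-\delta$. Let $v(k)=\sum_jP_j(k)z_j^k$, where the $P_j$ are polynomials with $\sum_j(1+\deg P_j)\le J$, and where $|z_j|=1$ and $|z_j-1|\le\delta$. Then
\[
|v(0)|\le|v(1)|+2J\sqrt\delta\,\Big((1-r^2)\sum_{k\ge0}r^{2k}|v(k)|^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
We may suppose that the $z_j$ are distinct and that $\sum_j(1+\deg P_j)=J$. The sequences $k^i(rz_j)^k$ with $0\le i\le\deg P_j$ span a subspace of $\ell^2(\mathbb Z_{\ge0})$ of dimension $J$. On this subspace the shift $(Tu)(k)=u(k+1)$ is a contraction with eigenvalues $rz_j$. Let $T^*$ be its adjoint on the subspace. Schur's inequality gives $Jr^2\le\tr T^*T\le J$. Therefore
\[
\|1-T\|^2\le\tr\big((1-T)^*(1-T)\big)\le2J-2\Re\tr T\le4J\delta .
\]
Also, since $1-T^*T$ is positive semidefinite,
\[
|u(0)|^2=\|u\|_2^2-\|Tu\|_2^2\le\tr(1-T^*T)\|u\|_2^2\le J(1-r^2)\|u\|_2^2
\]
for each $u$ in the subspace. Apply this with $u=(1-T)\tilde v$, where $\tilde v(k)=r^kv(k)$, and note that $u(0)=v(0)-rv(1)$.
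\end{proof}

\section{A fixed frequency, Proof of Theorem \ref{fixed}}
Suppose first that GRH fails. Then for some primitive character $\psi$ and some $\theta>\frac12$, the sum $\sum_{n\le x}\mu(n)\psi(n)$ is not $O(x^\theta)$. Since $\psi$ is a finite combination of additive characters, there is a rational $\alpha$ for which $S_\mu(x,\alpha)$ is not $O(x^\theta)$. This proves the theorem in this case.

Now assume GRH. We show that if $0<c<\log2$ and $I$ is any interval of positive length, then the bound
\begin{equation}\label{hyp1}
S_\mu(x,\alpha)\ll\sqrt x\,\Psi(\log x)\qquad(x\ge1,\ \alpha\in I)
\end{equation}
is impossible. It follows that for each $N$ the open set of $\alpha$ such that $|S_\mu(x,\alpha)|>N\sqrt x\,\Psi(\log x)$ for some $x\ge1$ is dense. Intersect these sets over $N\in\mathbb N$ and over a sequence $c\uparrow\log2$. Baire's theorem then completes the proof.

Suppose that \eqref{hyp1} holds. Fix $m\ge2$ with $c(1+2/m)<\log2$, and take $\nu$ and $t_0$ from Proposition \ref{basic}. Taking imaginary parts in \eqref{hyp1} shows that Lemma \ref{smooth} applies to $a_n=\mu(n)E_\nu(n)$ with $B\ll1$.

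\subsection{A truncated explicit formula, Proof of part A}
Choose $U\in[q^{1/m},q^{1/m}+1]$ by Lemma \ref{height}. Let $Z(t)$ be the sum of the residues of $D_\mu(\frac12+z,\nu)w(z)e^{zt}$ in the rectangle $|\Re z|\le1$, $|\Im z|\le U$. The characters are odd, so no trivial zero contributes. By GRH,
\[
Z(t)=\sum_\gamma P_\gamma(t)e^{i\gamma t}
\]
with real $\gamma$ and polynomials $P_\gamma$, where
\[
J:=\sum_\gamma(1+\deg P_\gamma)\ll q^{1+1/m}\log q .
\]

Let $t\ge t_0$ and $\eta=1/(2+|t|)$. Move the integral defining $F_\mu(t,\nu)$ to the line $\Re z=\eta$, and then move the part with $|\Im z|\le U$ to $\Re z=-1$. The difference $F_\mu-Z-V$ consists of integrals over the two horizontal segments and over the parts of the lines $\Re z=\eta$ and $\Re z=-1$ with $|\Im z|\ge U$. On these paths
\[
|e^{zt}|\ll q,\qquad |w(z)|\le\exp(-\tfrac12|\Im z|^{4m}),\qquad |\Im z|^{4m}\ge q^4 .
\]
We bound $D_\mu$ there by Lemma \ref{height}, Lemma \ref{smooth} and \eqref{FE} respectively. This gives
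\begin{equation}\label{trunc}
F_\mu(t,\nu)=Z(t)+V(t,\nu)+O\big((2+|t|)^2e^{-q^3}\big)\qquad(t\ge t_0).
\end{equation}

\subsection{An almost period, Proof of part B}
Put $\delta=q^{-10}$. Dirichlet's theorem, applied to the numbers $q\gamma/2\pi$, gives $\tau\ge q$ with $|e^{i\gamma\tau}-1|\le\delta$ for every $\gamma$ occurring in $Z$, and with $\log\tau\ll(J+1)\log q$. For large $q$ we thus have
\[
J\le q^2,\qquad \log\tau\le q^{1+2/m}\le q^2 .
\]

\subsection{Comparison of values, Proof of part C}
Let $v(k)=Z(t_0+k\tau)$. By \eqref{trunc} and Proposition \ref{basic},
\[
|v(0)|=(2+o(1))^\omega .
\]
For $k\ge1$ the same two results and Lemma \ref{smooth} give
\[
v(k)\ll\Psi(k\tau)+k^2e^{-q^2}\ll q^2+\log k+k^2e^{-q^2}.
\]
With $r=1-\delta$ it follows that $(1-r^2)\sum_{k\ge0}r^{2k}|v(k)|^2\ll q^4$. Lemma \ref{markov} and \eqref{Psi} now yield
\[
(2+o(1))^\omega\le|v(1)|+O(q^{-1})\ll\Psi(\tau)\le e^{(c(1+2/m)+o(1))\omega}.
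\]
For large $y$ this contradicts the choice of $m$. \qed

\section{The maximum over all frequencies, Proof of Theorem \ref{maximum}}
Let $f\in\{\mu,\lambda\}$ and $0<c<\log4$, and suppose that
\begin{equation}\label{hyp2}
\Delta_f(x)\ll\sqrt x\,\Psi(\log x)\qquad(x\ge1).
\end{equation}
Take $m=1$, and fix $0<\epsilon<\frac1{10}$ with $c(\frac12+2\epsilon)<\log2$. We have
\[
\sum_n\frac{f(n)\chi(n)}{n^s}=\frac{A_f(s,\chi)}{L(s,\chi)},\qquad
A_\mu(s,\chi)=1,\quad A_\lambda(s,\chi)=L(2s,\chi^2).
\]

\subsection{Bounds for the sum over zeros, Proof of part A}
Let $\chi$ be primitive to any modulus $k$. Expanding $\chi$ in additive characters, we see from \eqref{hyp2} that Lemma \ref{smooth} applies to $f(n)\chi(n)$ with $B\ll\sqrt k$. Since $A_f(s,\chi)\ne0$ for $\Re s>\frac12$, GRH follows.

We may therefore use the following standard consequences of GRH; see \cite{MV}, Chapter 13, and \cite{IK}, Section 5.7. Let $\psi$ be non-principal modulo $q$, let $Q=q(2+|\Im s|)$, and fix $\xi>0$. Then
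\begin{equation}\label{GRH}
\begin{aligned}
L'(s,\psi),\ L''(s,\psi)&\ll_\xi Q^\xi&&(\Re s\ge\tfrac12),\\
L(s,\psi)^{\pm1}&\ll_\xi Q^\xi&&(\Re s\ge\tfrac12+\xi).
\end{aligned}
\end{equation}
By Perron's formula, for $Y\ge1$,
\begin{equation}\label{perron}
\sum_{d\le Y}\frac{\mu(d)\psi(d)}{d^s}=\frac1{L(s,\psi)}+O(QY^{-1/3})\qquad(\Re s=1).
\end{equation}
These estimates apply to $\chi$ and to $\chi^2$ when $\chi\in\cX$.

Below, $(\chi,\gamma)$ runs over the pairs with $\chi\in\cX$ and $L(\rho,\chi)=0$, where $\rho=\frac12+i\gamma$. We write $Q=q(2+|\gamma|)$.

\begin{lemma}\label{simple}
For every pair $(\chi,\gamma)$ we have $|L'(\rho,\chi)|\gg Q^{-5}$. All other zeros of $L(s,\chi)$ are at distance $\gg Q^{-6}$ from $\rho$.
\end{lemma}
\begin{proof}
For $0<\eta\le1$, Lemma \ref{smooth}, \eqref{GRH} and Taylor's formula give
\[
\eta^{3/2}Q^{-2}\ll|L(\rho+\eta,\chi)|\le\eta|L'(\rho,\chi)|+O(\eta^2Q).
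\]
Taking $\eta$ to be a small constant times $Q^{-6}$ proves the first claim. If $\rho'$ is another zero with $|\rho-\rho'|\le1$, then Taylor's formula gives $L'(\rho,\chi)\ll|\rho-\rho'|Q$. This proves the second.
\end{proof}

Define
\[
c_f(\chi,\gamma)=\frac{\sqrt q}{\phi(q)}\,\varepsilon_{\bar\chi}\,\frac{A_f(\rho,\chi)}{L'(\rho,\chi)},\qquad
Z_{f,H}(t,\nu)=\sum_{(\chi,\gamma)}c_f(\chi,\gamma)e^{-(\gamma/H)^4}\hat\nu(\chi)e^{i\gamma t},
\]
again omitting $H$ when it equals $1$. Note that $c_f(\bar\chi,-\gamma)=\overline{c_f(\chi,\gamma)}$. By \eqref{GRH} and Lemma \ref{simple}, for $1\le H\le\log q$,
\begin{equation}\label{coef}
q^{-1/2}Q^{-\epsilon/4}\ll|c_f(\chi,\gamma)|\ll Q^6,\qquad
\sum_{(\chi,\gamma)}Q\,|c_f(\chi,\gamma)|\,e^{-(\gamma/H)^4}\ll q^9 .
\end{equation}
These bounds also hold for $c_\mu$ when $f=\lambda$.

Let $\nu$ be primitive. Move the integral defining $F_{f,H}(t,\nu)$ to $\Re z=-\frac14$, crossing at heights given by Lemma \ref{height}. The residues sum to $Z_{f,H}(t,\nu)$. The new integral is $\ll\|\nu\|q^{O(1)}e^{-t/4}$, by \eqref{FE}, \eqref{GRH} and the convexity bound for $A_f$. Applying Lemma \ref{smooth} to $f(n)E_\nu(n)$, we conclude that
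\begin{equation}\label{Zbound}
Z_{f,H}(t,\nu)\ll\|\nu\|H\Psi(t)\qquad(t\ge q,\ 1\le H\le\log q).
\end{equation}

\subsection{Resonance among the zeros, Proof of part B}
Set
\[
H=\log q,\qquad R=\lceil q^{1/2+\epsilon}\rceil,\qquad\delta=\exp(-q^{1/2+2\epsilon}).
\]
Call a list of pairs $(\chi_j,\gamma_j)$ with $|\gamma_j|\le H$ \emph{independent} if $|\sum_jn_j\gamma_j|\ge2\delta$ whenever the $n_j\in\{0,\pm1,\pm2\}$ are not all zero.

\begin{prp}\label{rank}
For large $y$, every independent list has fewer than $R$ members.
\end{prp}
\begin{proof}
Suppose that $(\chi_j,\gamma_j)$, $1\le j\le R$, is independent. Put $b(\chi,\gamma)=c_f(\chi,\gamma)e^{-(\gamma/H)^4}$ and $b_j=b(\chi_j,\gamma_j)$. Let $T=\delta^{-2}$, and let $\langle\cdot\rangle$ denote the mean over $t\in[T,2T]$ and $a\in(\mathbb Z/q\mathbb Z)^\times$.

The function
\[
\nu^{(a)}(a')=\prod_{p\mid q}\Big(1_{a'\equiv a\,(p)}-\frac1{p-1}\Big)
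\]
is primitive, has norm at most $2^{\omega+1}$, and has transform $\chi(a)$ at each primitive $\chi$. By \eqref{Zbound} and \eqref{Psi}, for $t\in[T,2T]$,
\begin{equation}\label{G}
G(t,a):=\sum_{(\chi,\gamma)}b(\chi,\gamma)\chi(a)e^{i\gamma t}=Z_{f,H}(t,\nu^{(a)})\ll q^{o(1)} .
\end{equation}

Define phases $\theta_j=\theta_j(t,a)$ by $|b_j|e^{i\theta_j}=b_j\chi_j(a)e^{i\gamma_jt}$. Our resonator is $\prod_j(1+re^{i\theta_j})$ with $-1\le r\le1$. Writing $s=2r/(1+r^2)\in[-1,1]$, its normalized square modulus is
\[
W_s=\prod_{j\le R}(1+s\cos\theta_j)=\sum_{\mathbf n\in\{0,\pm1\}^R}\Big(\frac s2\Big)^{|\mathbf n|}e^{-i\sum_jn_j\theta_j},
\]
where $|\mathbf n|=\sum_j|n_j|$. The coefficients have absolute sum at most $2^R$.

The mean of $e^{i\beta t}$ over $[T,2T]$ is $O(\delta)$ when $|\beta|\ge\delta$. Independence therefore gives $\langle W_s\rangle=1+O(2^R\delta)=1+o(1)$. Since $W_s\ge0$, it follows from \eqref{G} that
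\begin{equation}\label{GW}
|\langle GW_s\rangle|\le q^{o(1)}\qquad(-1\le s\le1).
\end{equation}

Say that $(\chi,\gamma)$ \emph{matches} $\mathbf n$ if $\chi=\prod_j\chi_j^{n_j}$ and $|\gamma-\sum_jn_j\gamma_j|<\delta$. In the expansion of $\langle GW_s\rangle$, the unmatched terms contribute $O(q^92^R\delta)=o(1)$, by orthogonality and \eqref{coef}. The matched terms form a polynomial $P(s)=\sum_kp_ks^k$. By independence each pair matches at most one $\mathbf n$. Hence
\[
\sum_k|p_k|\le\sum_{(\chi,\gamma)}|b(\chi,\gamma)|\ll q^9 .
\]
By Lemma \ref{simple}, the $j$th unit vector is matched only by $(\chi_j,\gamma_j)$, and its negative only by $(\bar\chi_j,-\gamma_j)$. Each of these contributes $|b_j|s/2$. So \eqref{coef} gives
\begin{equation}\label{p1}
p_1=\sum_{j\le R}|b_j|\gg q^{\epsilon/2}.
\end{equation}

Now discard from $P$ the terms of degree greater than $K=\lceil20\log q\rceil$. On $[-\frac12,\frac12]$ this changes $P$ by $O(q^92^{-K})=o(1)$. By \eqref{GW} the truncated polynomial is at most $q^{o(1)}$ in modulus on this interval. Bernstein's inequality at the midpoint gives $|p_1|\le2Kq^{o(1)}$, which contradicts \eqref{p1}.
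\end{proof}

Take a maximal independent list, with ordinates $\gamma_1,\dots,\gamma_k$, so that $0\le k<R$. Adjoining any pair $(\chi,\gamma)$ with $|\gamma|\le H$ destroys independence. In the resulting relation $\gamma$ has coefficient $\pm1$ or $\pm2$. Hence
\[
2\gamma=\sum_{j\le k}n_j\gamma_j+O(\delta),\qquad n_j\in\mathbb Z,\quad|n_j|\le4 .
\]
By Dirichlet's theorem there is $\tau_0\in[q,q^{1+12k}]$ such that each $\gamma_j\tau_0/2\pi$ is within $q^{-12}$ of an integer. Put $\tau=2\tau_0$. Since $\log\tau\ll R\log q$, we have $2q\le\tau\le\exp(q^{1/2+2\epsilon})$ and
\begin{equation}\label{period}
e^{i\gamma\tau}-1\ll Rq^{-12}+\delta\tau\ll q^{-11}\qquad(|\gamma|\le\log q).
\end{equation}

\subsection{Comparison of values, Proof of part C}
Take $\nu$ and $t_0$ from Proposition \ref{basic} with $I=[0,1]$. Moving the contour from $\Re z=1$ to $\Re z=-1$ gives $F_\mu(t,\nu)=Z_\mu(t,\nu)+V(t,\nu)$. Thus $|Z_\mu(t_0,\nu)|=(2+o(1))^\omega$.

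Let $t_1=t_0+\tau$. By \eqref{coef}, the terms of $Z_\mu$ with $|\gamma|>\log q$ contribute $o(1)$, uniformly in $t$. For the remaining terms we use \eqref{period} and \eqref{coef}. Therefore
\begin{equation}\label{large}
|Z_\mu(t_1,\nu)|=(2+o(1))^\omega .
\end{equation}

We claim that, on the other hand,
\begin{equation}\label{small}
Z_\mu(t_1,\nu)\ll\Psi(\tau)\log q .
\end{equation}
When $f=\mu$ this follows from \eqref{Zbound}. When $f=\lambda$, write $c_\mu=c_\lambda/L(2\rho,\chi^2)$ and apply \eqref{perron} with $Y=q^{27}$. By \eqref{coef},
\[
Z_\mu(t_1,\nu)=\sum_{\substack{d\le Y\\(d,q)=1}}\frac{\mu(d)}d\,
Z_\lambda\big(t_1-2\log d,\ \nu^{[d]}\big)+O(1),
\]
where $\nu^{[d]}(a)=\nu(a\bar d^{\,2})$. Each $\nu^{[d]}$ is primitive with norm at most $3$, and $q\le t_1-2\log d\le\tau$. So \eqref{small} again follows from \eqref{Zbound}.

Combining \eqref{large}, \eqref{small} and \eqref{Psi}, we find
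\[
(2+o(1))^\omega\le e^{(c(1/2+2\epsilon)+o(1))\omega}.
\]
For large $y$ this contradicts the choice of $\epsilon$. Hence \eqref{hyp2} is false. \qed

\end{document}
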